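\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[left=1.2in,right=1.2in,bottom=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{formula}{Doubling Formula}
\newtheorem*{tunnelest}{Tunnel Number Estimate}
\newtheorem*{crossest}{Sharp Crossing Number Estimate}
\newtheorem*{braidest}{Sharp Braid Index Estimate}

\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{remark}{Remark}
\newtheorem*{questions}{Questions}
\newtheorem*{hist}{Historical note}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand\MN{\mathscr{MN}}
\newcommand\Bd{\partial}
\newcommand\Z{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\cut{\mathbin{\wr}}
\newcommand\gwr{g_{\textup{wr}}}
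\newcommand\gwl{g_{\textup{w}\ell}}
\newcommand\gf{g_{\textup{f}}}
\newcommand\brin{\operatorname{brin}}
\newcommand\cA{\mathscr A}
\newcommand\cD{\mathscr D}
\newcommand\e{\varepsilon}

\begin{document}

\title[Morse--Novikov numbers of doubled knots]
{The Morse--Novikov number of a doubled knot,\\
and a sharp bound by crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirasawa and Rudolph bounded the Morse--Novikov number of the
$m$-twisted Whitehead double of a knot $K$ from above by the braid
index, the wrapping genera, and the crossing number $c(K)$ of $K$.
We determine this number for every $K$ and every $m$: it is twice the
smaller of two Heegaard genera attached to the framed knot $(K,m)$.
In particular it equals $2t(K)$ or $2t(K)+2$, where $t$ is the tunnel
number. We also prove that $t(K)\le c(K)/3$ for every knot. The bound
$2c(K)+4$ of Hirasawa and Rudolph thereby becomes
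$2\lfloor c(K)/3\rfloor+2$, which is sharp.
\end{abstract}

\maketitle

\section{Introduction; statement of results}\label{intro}

Among the Morse maps from the complement of a knot $K\sub\!S^3$ to the
circle which agree near $K$ with the angular coordinate around $K$,
choose one with as few critical points as possible. The number of its
critical points is the Morse--Novikov number $\MN(K)$ of \cite{PRW}.
It measures how far $K$ is from being fibered.

Let $D(K,m,\pm)$ be the $m$-twisted Whitehead double of $K$ with clasp
of sign $\pm$. Hirasawa and Rudolph \cite{HR} proved four estimates:
\begin{gather*}
\MN(K)\le 4\gf(K),\qquad \MN(D(K,m,\pm))\le 4\brin(K)-2,\\
\MN(D(K,m,\pm))\le 2\gwl(K)+2\le 2\gwr(K)+2,\\
\MN(D(K,m,\pm))\le 2c(K)+4.
\end{gather*}
Here $\gf$ is the free genus, $\brin$ the braid index, $c$ the crossing
number, $\gwr(K)$ the least genus of a Heegaard surface of $S^3$
containing $K$, and $\gwl$ a ``layered'' variant of $\gwr$.

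The first estimate is now known to be optimal. Manjarrez-Guti\'errez,
N\'u\~nez and Ram\'irez-Losada \cite{MNR} found knots with $\gf=1$ and
$\MN=4$, and by Baker's additivity theorem \cite{Baker} their connected
sums give equality for every value of $\gf$. For doubles the picture has
been incomplete. Pajitnov \cite{Pajitnov} proved that
\begin{equation}\label{paj}
\MN(K)\le 2t(K)
\end{equation}
for every knot, where $t$ is the tunnel number. Doubling raises $t$ by
at most one, so $\MN(D(K,m,\pm))\le 2t(K)+2$. For non-trivial $K$, the
inequality $t(K)\le (c(K)-1)/2$, which follows from \cite{Ozawa}, then
gives the bound $c(K)+1$. In the other direction, Goda and Sakasai
\cite{GS} gave a lower bound for Morse maps which have the standard
genus one Seifert surface as a level. Baker and Manjarrez-Guti\'errez
\cite{BM1} showed that this surface computes $\MN$ when $m$ is not a
boundary slope of $K$. They later found doubles for which it does not
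\cite{BM2}, and left the Morse--Novikov numbers of those doubles
undetermined.

This paper treats all doubles. Section~\ref{prelim} collects what is
needed about handle decompositions. Section~\ref{squares} gives an exact
formula for the effect of cutting a sutured manifold along a disk which
crosses the suture four times. Section~\ref{surfaces} describes all
incompressible Seifert surfaces of a double and applies that formula to
them. Section~\ref{faces}, which is independent of the preceding ones,
constructs small tunnel systems from a knot diagram.

The main results are deduced in Section~\ref{results}. Let $K$ be any
knot and $m$ any integer. The \textit{framed wrapping genus}
$\gwr(K,m)$ is the least genus of a Heegaard surface of $S^3$ which
contains $K$ and induces the framing $m$ on it. Let $S^3_m(K)$ be the
result of $m$-surgery on $K$, and $K^*$ the core of the surgery solid
torus. The \textit{dual $1$-bridge genus} $g_1(K,m)$ is the least genus
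of a Heegaard splitting of $S^3_m(K)$ each of whose handlebodies meets
$K^*$ in a single boundary-parallel arc.

\begin{formula}
$\MN(D(K,m,\pm))=2\min\{g_1(K,m),\,\gwr(K,m)\}$.
\end{formula}
\begin{tunnelest}
$2t(K)\le\MN(D(K,m,\pm))\le 2t(K)+2$.
\end{tunnelest}
\begin{crossest}
$t(K)\le c(K)/3$, and hence
\[
\MN(D(K,m,\pm))\le 2\lfloor c(K)/3\rfloor+2 .
\]
\end{crossest}
\begin{braidest}
$\MN(D(K,m,\pm))\le 2\brin(K)$.
\end{braidest}

Each of these bounds is attained, for suitable $m$, by the connected sum
of any number of trefoils (Example~\ref{trefoils}). The new points are
the lower bound in the Doubling Formula, with no hypothesis on $K$ or
$m$, and the inequality $t\le c/3$. The upper bound in the Doubling
Formula is essentially contained in \cite{Goda1,BM1,BM2}, and the upper
bounds by tunnel number and braid index already follow from \eqref{paj}.

Combining $t\le c/3$ with \eqref{paj} gives
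$\MN(K)\le 2\lfloor c(K)/3\rfloor$ for every knot. We do not claim that
this is optimal; connected sums of copies of $5_2$ show only that the
coefficient of $c(K)$ must be at least $2/5$.

\begin{questions}
(1) Is $\MN(K)\le 2c(K)/5$ for every knot $K$?
(2) Does every satellite of $K$ with winding number zero have
Morse--Novikov number at least $2t(K)$?
\end{questions}

\section{Preliminaries and generalities}\label{prelim}

Manifolds are compact and oriented, and intersections are transverse.
Seifert surfaces have no closed components, and are regarded as properly
embedded in the knot exterior. We write $N\cut Z$ for $N$ cut open along
$Z$, and $I=[0,1]$.

\begin{definitions}
A \textit{sutured manifold} $(N,R_-)$ is a $3$-manifold $N$ with a
subsurface $R_-\subset\Bd N$, its \textit{base}. The closure $R_+$ of
$\Bd N\setminus R_-$ is its \textit{top}. The curves $R_-\cap R_+$ form
the \textit{suture}; we thicken them to annuli when convenient.
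The \textit{weight} of a handle decomposition of $N$, built on a collar
of $R_-$, is the number of $1$- and $2$-handles minus the number of $0$-
and $3$-handles. Let $h(N,R_-)$, or $h(N)$, be the least weight of such
a decomposition. If $\Bd N$ is connected, $h(N,D^2)$ refers to the case
in which the base is a disk. For a Seifert surface $S$ in a knot
exterior $Y$, put $h(S)=h(Y\cut S)$, the base being one copy of $S$.

A \textit{compression body} is a sutured manifold $(C,R_-)$, with no
sphere in $R_-$, which can be built using $0$- and $1$-handles only. The
weight of such a decomposition is $\chi(R_-)-\chi(C)$, and we call it
the weight of $C$.

A properly embedded disk $E\subset N$ is a \textit{product disk} if
$\Bd E$ crosses the suture twice, and a \textit{square} if it crosses
the suture four times. A coorientation of $E$ makes $N\cut E$ a sutured
manifold: the copy of $E$ along which the coorientation points inward is
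added to the base, and the other copy to the top. For a product disk the
two coorientations give homeomorphic results.
\end{definitions}

\begin{lem}\label{basic}
Let $(N,R_-)$ be a sutured manifold.
\begin{enumerate}
\item\label{dual} $h(N,R_-)=h(N,R_+)$.
\item\label{cancel} If $N$ is connected and $R_-$, $R_+$ are non-empty,
then $h(N)$ is attained by a decomposition consisting of $1$-handles
followed by $2$-handles.
\item\label{stack} If a properly embedded surface $Z$ divides $N$ into
$N_1$ and $N_2$, then
\[
h(N,R_-)\le h(N_1,R_-\cap N_1)+h\bigl(N_2,Z\cup(R_-\cap N_2)\bigr).
\]
The last term equals $h(N_2,R_+\cap N_2)$.
\item\label{reglue} If $E$ is a product disk, then every handle
decomposition of $N\cut E$ yields one of $N$ with the same handles.
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{dual}, turn the decomposition upside down. For
\eqref{cancel}, order the handles by index and cancel each $0$-handle
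against a $1$-handle and each $3$-handle against a $2$-handle. For
\eqref{stack}, attach to a collar of $R_-$ first the handles of $N_1$
and then those of $N_2$. For \eqref{reglue}, note that $N$ is recovered
from $N\cut E$ by attaching $(\text{band})\times I$ along the suture;
this only adds a band to the base.
\end{proof}

Thus $h(S)$ is the handle number of $S$ as normalized in \cite{Baker},
which is twice that of \cite{Goda1}. We use two known theorems.

\begin{thm}[{\cite[Prop.~3.7]{Goda2}, \cite[Lemma~1.2]{Baker}}]
\label{baker}
The Morse--Novikov number of a knot is the minimum of $h(S)$ over its
Seifert surfaces $S$. The minimum is attained by an incompressible
Seifert surface.
\end{thm}

\begin{thm}[\cite{ST}; for sutured manifolds, {\cite[\S2]{Baker}}]
\label{thin}
Let $(N,R_-)$ be connected and irreducible, with a single suture and
with $R_\pm$ connected and incompressible. There are disjoint connected
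surfaces, each closed or bounded by a core of the suture, which cut $N$
into connected sutured manifolds $V_1,W_1,\dots,V_k,W_k$ with the
following properties.
\begin{enumerate}
\item The base of each piece lies in $R_-$ and the tops of earlier
pieces. Each $V_j$ is a compression body, and so is each $W_j$ after its
base and top are exchanged. Their weights add up to $h(N)$.
\item The top $H_j$ of $V_j$ is the base of $W_j$, and $H_j$ is strongly
irreducible: every compressing disk for $H_j$ in $V_j$ meets every
compressing disk for $H_j$ in $W_j$.
\item The surfaces other than the $H_j$, called \emph{thin}, are
incompressible in $N$ and are not spheres.
\end{enumerate}
\end{thm}

In the terminology of \cite{Baker}, weight is ``handle index'', and this
decomposition is a maximal iterated weak reduction of a Heegaard
splitting of least weight.

From now on $K$ is a knot with exterior $X$, and $m\in\Z$. Two parallel
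curves of slope $m$ divide $\Bd X$ into annuli $A_-$ and $A_+$.

\begin{lem}\label{genera}
The following hold.
\begin{enumerate}
\item\label{hX} $h(X,A_-)=2g_1(K,m)$.
\item\label{tg} $t(K)\le g_1(K,m)\le t(K)+1$.
\item\label{twist} $g_1(K,m\pm1)\le\gwr(K,m)$.
\item\label{amalg} Let $\Sigma\subset S^3$ be a closed connected surface
containing $K$ with framing $m$, and let $X_+$, $X_-$ be its two sides.
Then
\[
h(X_+,D^2)+h(X_-,D^2)\ge 2\gwr(K,m),
\]
with equality for some $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{hX} Since $\chi(X)=\chi(A_-)$, a decomposition as in
Lemma~\ref{basic}\eqref{cancel} has the same number $g$ of $1$-handles
and $2$-handles. It amounts to a splitting of $X$ into two pieces,
obtained from collars of $A_-$ and $A_+$ by attaching $g$ $1$-handles to
each. The surgery solid torus consists of two $2$-handles, attached
along $A_-$ and $A_+$, whose cocores make up $K^*$. A piece has the form
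just described if and only if adding the $2$-handle turns it into a
genus $g$ handlebody in which the cocore is boundary-parallel.

\eqref{tg} In such a splitting, the cores of the $1$-handles of one
piece are a tunnel system, because the other piece is a handlebody.
Conversely, a system of $t$ tunnels exhibits $K^*$ as a core of a
handlebody in a genus $t+1$ Heegaard splitting of $S^3_m(K)$, so $K^*$
can be pushed onto the Heegaard surface. A knot on a Heegaard surface is
put in $1$-bridge position by pushing half of it to each side.

\eqref{twist} If $K$ lies on a Heegaard surface with framing $m$, then
$(m\pm1)$-surgery amounts to changing the gluing of the handlebodies by
a Dehn twist along $K$. The dual knot lies on the resulting Heegaard
surface.

\eqref{amalg} Build $X_\pm$ from a ball by $p_\pm$ $1$-handles followed
by $q_\pm$ $2$-handles, with $p_\pm+q_\pm=h(X_\pm,D^2)$. Each $2$-handle
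meets $\Sigma$ in two disks. After isotopies of $X_+$ and $X_-$, all
these disks are disjoint from each other and from $K$. Transfer each
$2$-handle to the opposite side of $\Sigma$, where it becomes a
$1$-handle. This gives a Heegaard splitting of $S^3$ of genus
$p_++q_-=p_-+q_+$ whose surface agrees with $\Sigma$ near $K$, and the
inequality follows. If $\Sigma$ is a Heegaard surface of genus
$\gwr(K,m)$, then $h(X_\pm,D^2)\le\gwr(K,m)$, so equality holds.
\end{proof}

\section{Cutting along squares}\label{squares}

\begin{lem}\label{cutbody}
Let $E$ be a product disk or a square in a compression body $(C,R_-)$.
For some coorientation of $E$, the sutured manifold $C\cut E$ is a
compression body of the same weight as $C$.
\end{lem}

\begin{proof}
Cutting raises both $\chi(C)$ and $\chi(R_-)$ by one, so it suffices to
show that $C\cut E$ is a compression body. Choose a system $\cD$ of
disjoint disks, with boundary in $R_+$, which cuts $C$ into
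$R_-\times I$ and balls, and which meets $E$ in as few components as
possible. As $C$ is irreducible, no component is a circle. No component
is an arc with both ends on the same arc of $\Bd E\cap R_+$. Otherwise
we could surger a disk of $\cD$ along an outermost such arc of $E$ and
keep both resulting disks; the new system would still cut $C$ into
$R_-\times I$ and balls, and would meet $E$ less.

If $E$ is a product disk, it therefore misses $\cD$. It lies in
$R_-\times I$, where it is isotopic to $(\text{arc})\times I$, and the
assertion follows.

Let $E$ be a square. Call an arc in $E$ \textit{essential} if it joins
the two arcs of $\Bd E\cap R_+$. We claim that there is a disk
$\Delta\subset C$ such that $\Delta\cap E$ is an essential arc contained
in $\Bd\Delta$, and the rest of $\Bd\Delta$ lies in $R_+$. If $E$ meets
$\cD$, take an outermost subdisk of $\cD$. If not, then
$E\subset R_-\times I$. Let $r$ be one of the two arcs of
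$\Bd E\cap R_-$, let $r'$ and $r''$ be nearby parallel copies on its two
sides, and put $\cD'=(r'\cup r'')\times I$. We may assume that $E$ is
vertical in $\Bd R_-\times I$, so that all arcs of $E\cap\cD'$ end in
$R_-\times\{1\}$. This surface is incompressible in the irreducible
manifold $R_-\times I$. Hence circles of $E\cap\cD'$, and arcs which are
not essential in $E$, can be removed by an isotopy of $\cD'$ fixing
$R_-\times\{0\}$ and $\Bd R_-\times I$. Some arcs remain, since $\cD'$
separates the two arcs of $\Bd E\cap R_-$. Take for $\Delta$ an
outermost subdisk of $\cD'$ disjoint from $R_-\times\{0\}$, and slide
its boundary off the copies of $\cD$ in $R_-\times\{1\}$. This proves
the claim.

Coorient $E$ towards $\Delta$. Then $\Delta$ is a product disk in
$C\cut E$. The frontier of a regular neighborhood $U$ of $E\cup\Delta$
consists of a parallel copy of $E$ and two product disks $E'$, $E''$.
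The manifold $C\cut(E'\cup E'')$ is obtained from $(C\cut E)\cut\Delta$
by attaching the ball $U$ along that parallel copy, and its base differs
only by collars on boundary arcs. So these two sutured manifolds are
homeomorphic. The former is a compression body, by the case of product
disks. By Lemma~\ref{basic}\eqref{reglue}, so is $C\cut E$.
\end{proof}

\begin{thm}\label{square}
Let a square $E$ divide the sutured manifold $(N,R_-)$ into $L_1$ and
$L_2$. Then $h(N)$ is at most the smaller of
\[
h(L_1,R_-\cap L_1)+h(L_2,R_+\cap L_2)
\quad\text{and}\quad
h(L_1,R_+\cap L_1)+h(L_2,R_-\cap L_2).
\]
If $N$ satisfies the hypotheses of Theorem~\ref{thin}, then $h(N)$
equals the smaller of these numbers.
\end{thm}

\begin{proof}
The two numbers are the values of $h(N\cut E)$ for the two
coorientations of $E$, and the inequality is
Lemma~\ref{basic}\eqref{stack}. For the reverse inequality, take a
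decomposition as in Theorem~\ref{thin}, such that the boundary of each
non-closed surface meets $E$ in four points.

We first arrange that none of the surfaces meets $E$ in a circle. For
the thin surfaces this follows from incompressibility and
irreducibility. The remaining isotopies take place inside the
irreducible manifolds $V_j\cup W_j$, and we need only consider those
which still meet $E$. Regard $V_j$ as a neighborhood of the union of its
base and a graph transverse to $E$, and $W_j$ as a neighborhood of the
union of its top and such a graph. The complement of these two spines is
foliated by copies $H^s$ of $H_j$, $0<s<1$. We may assume that each
$\Bd H^s$ meets $E$ in four points, and that $s$ restricts to a Morse
function on $E$ with finitely many critical points, all at different
levels.

Suppose that for every regular value $s$ some circle of $H^s\cap E$ is
essential in $H^s$. One of these which is innermost in $E$ bounds a
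compressing disk on one side of $H^s$. Call $s$ \textit{low} (resp.,
\textit{high}) if some circle of $H^s\cap E$ bounds a compressing disk
below (resp., above) $H^s$. Regular values near $0$ are low, those near
$1$ are high, and both properties are constant between critical values.
By strong irreducibility no value is both low and high. Thus a low and a
high interval are separated by a single critical value. But the circles
just below and just above a single tangency can be made disjoint in
$H_j$, and this again contradicts strong irreducibility. Hence for some
regular $s$ all circles of $H^s\cap E$ are inessential in $H^s$. Replace
$H_j$ by $H^s$ and remove them by irreducibility.

Now each non-closed surface meets $E$ in two arcs, which are either
parallel to the two arcs of $\Bd E\cap R_-$ or parallel to the two arcs
of $\Bd E\cap R_+$. So $E$ is cut into product disks and exactly one
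square. Apply Lemma~\ref{cutbody} to the piece containing the square,
turning it upside down first if it is some $W_j$. This selects a
coorientation of $E$. The lemma holds for the product disks with either
coorientation. Consequently, for every piece $C$, the number
$h(C\cut(E\cap C))$ is at most the weight of $C$. Repeated use of
Lemma~\ref{basic}\eqref{stack} gives
\[
h(N\cut E)\le\sum_C h\bigl(C\cut(E\cap C)\bigr)\le h(N).\qedhere
\]
\end{proof}

\begin{hist}
Haken's lemma was extended to disks which cross the suture by Goda
\cite[Prop.~3.1]{Goda1}, in his study of handle numbers of Murasugi
sums. The proof above replaces that step by a sweep-out argument of the
kind introduced in \cite{RS}. The inequality in Theorem~\ref{square} is
a form of subadditivity under Murasugi sum \cite{Goda1,HR}. Equality
comes from allowing both coorientations.
\end{hist}

\section{Seifert surfaces of doubled knots}\label{surfaces}

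As in \cite{HR}, the knot $D=D(K,m,\pm)$ bounds the once-punctured torus
$F$ obtained by plumbing a Hopf annulus $B$ to an annulus $A$ with core
$K$ and framing $m$. Let $Y$ be the exterior of $D$. We recall the
standard description of $Y\cut F$ (see \cite{Gabai1,Gabai2}). Let
$\alpha$ be a spanning arc of $B$ disjoint from $A$, and let $\tau$ be
the Dehn twist along the core of $B$. Since $B$ is a fiber surface with
monodromy $\tau^{\pm1}$, there is a product disk $\delta\subset Y\cut F$
which meets one copy of $F$ in $\alpha$ and the other in
$\tau^{\pm1}(\alpha)$. Cutting along $\delta$ leaves the exterior of
$A$, which is $(X,A_-)$. Thus
\[
Y\cut F=X\cup(\beta\times I),
\]
where $\beta$ is a band, and $\beta\times I$ is a neighborhood of
$\delta$ attached to the two sutures of $X$ along
$(\text{ends of }\beta)\times I$. The base and top of $Y\cut F$ are
\[
F_-=A_-\cup(\beta\times\{0\}),\qquad F_+=A_+\cup(\beta\times\{1\}).
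\]
Put $\alpha_\pm=\delta\cap F_\pm$. Viewed in $F$, one of these arcs
misses $K$ and the other misses $\tau^{\pm1}(K)$. These two curves meet
once. Therefore:
\begin{equation}\label{arcs}
\parbox{.82\textwidth}{after isotopies in which their endpoints may
move, $\alpha_+$ and $\alpha_-$ are disjoint in $F$ and together cut $F$
into a disk.}
\end{equation}

\begin{construction}\label{SSigma}
Let $\Sigma\subset S^3$ be a closed connected surface containing $K$
with framing $m$. Arrange that $P=\Sigma\cap X$ is bounded by the two
sutures of $X$. Then $P$ divides $X$ into pieces $X_+\supset A_+$ and
$X_-\supset A_-$, homeomorphic to the two sides of $\Sigma$. Put
\[
S_\Sigma=P\cup(\beta\times\{\tfrac12\})\subset Y\cut F .
\]
This surface is connected and two-sided, and its boundary is parallel to
$\Bd F$. So it is a Seifert surface for $D$.
\end{construction}

\begin{prop}\label{hS}
With this notation,
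\[
h(S_\Sigma)\le\min\bigl\{h(X_+,P)+h(X_-,P),\ 
h(X_+,D^2)+h(X_-,D^2)\bigr\},
\]
and equality holds if $S_\Sigma$ is incompressible.
\end{prop}

\begin{proof}
The manifold $N=Y\cut S_\Sigma$ is obtained by gluing
$X_+\cup(\beta\times[\frac12,1])$ to $X_-\cup(\beta\times[0,\frac12])$
along $F_+=F=F_-$. Its base $R_-$ is the copy of $S_\Sigma$ in the first
part, and its top $R_+$ is the copy in the second. By \eqref{arcs} we
may isotope the gluing so that the bands $\beta\times\{0\}$ and
$\beta\times\{1\}$ are disjoint in $F$, and their complement
$Z=A_+\cap A_-$ is a disk. Then $\beta\times\{0\}\subset A_+$ and
$\beta\times\{1\}\subset A_-$. Regroup the four pieces of $N$ as
\[
L_+=X_+\cup(\beta\times[0,\tfrac12]),\qquad
L_-=X_-\cup(\beta\times[\tfrac12,1]).
\]
Each $L_\pm$ is $X_\pm$ with a ball attached along a disk in $A_\pm$, so
$(L_\pm,P)\cong(X_\pm,P)$.

The intersection $E=L_+\cap L_-$ is the union of $Z$ with the four
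rectangles $(\text{end of }\beta)\times[0,\frac12]$ and
$(\text{end of }\beta)\times[\frac12,1]$. Rectangles of the first kind
run from $Z$ to $R_+$, those of the second kind run from $Z$ to $R_-$,
and the two kinds alternate around $\Bd Z$. So $E$ is a square. Finally,
$R_-\cap L_+$ and $R_+\cap L_-$ are the two copies of $P$, while
$R_+\cap L_+$ and $R_-\cap L_-$ are copies of the disk
$\beta\times\{\frac12\}$. Now apply Theorem~\ref{square}. If $S_\Sigma$
is incompressible, $N$ satisfies the hypotheses of Theorem~\ref{thin}.
\end{proof}

\begin{thm}\label{classify}
Every incompressible Seifert surface $S$ for $D$ is isotopic to a
surface $S_\Sigma$.
\end{thm}

\begin{proof}
Isotope $S$ so that $\Bd S\cap\Bd F=\varnothing$ and, subject to this,
$S\cap F$ has as few components as possible. Whenever some curve of
$S\cap F$ is inessential in $F$, the number of curves can be lowered,
since $S$ is incompressible and $Y$ is irreducible. So $S\cap F$
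consists of $n\ge0$ curves parallel in $F$ to $\Bd F$, which we call
\textit{peripheral}, and $k\ge0$ mutually parallel non-separating
curves. A loop in $F$ has linking number zero with $D$, and so has
algebraic intersection number zero with $S$. Hence $k$ is even. We shall
show that $n=k=0$.

View $\delta$ as a rectangle with sides $\alpha_+$, $\alpha_-$ and two
\textit{lateral} sides on $\Bd Y$. Isotope it so that each lateral side
meets $\Bd S$ once and each $\alpha_\pm$ meets $S\cap F$ minimally. Then
$\alpha_\pm$ crosses each peripheral curve twice, and crosses each
non-separating curve always in the same direction. By incompressibility
we may also assume that $S\cap\delta$ consists of arcs. A
\textit{half-disk} is a subdisk of $\delta$ cut off by one of these arcs
and containing no other. It meets $\Bd\delta$ in an arc $\eta$. We make
two observations; in both, $\e$ denotes $+$ or $-$.

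\smallskip
(a) \textit{If $\eta\subset\alpha_\e$, then $\eta$ joins the innermost
peripheral curve to itself, and $\alpha_\e$ meets no non-separating
curve.}
Indeed, pushing $S$ across the half-disk changes $S\cap F$ by surgery
along $\eta$. By minimality, $\eta$ cannot join two different curves.
The half-disk lies on one side of $S$, so $\eta$ leaves its curve and
returns to it on the same side. This happens only in the stated case.

\smallskip
(b) \textit{Say that a half-disk is a corner at $\alpha_\e$ if $\eta$
runs from a lateral side to $\alpha_\e$. If $n>0$, there are no corners.
If $n=0$ and $\alpha_\e$ meets the non-separating curves, there is at
most one corner at $\alpha_\e$.}
To see this, slide $\Bd S$ along $\Bd Y$ towards $\Bd F_\e$ and just
past it, by an isotopy supported near $\Bd Y$. This adds one peripheral
curve $\gamma$ to $S\cap F$. It turns each corner at $\alpha_\e$ into a
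half-disk whose arc lies in $\alpha_\e$ and joins $\gamma$ to the next
curve. If $n>0$, surgery along one such arc merges $\gamma$ with a
parallel curve into an inessential curve, which can then be removed. If
$n=0$ and there are two corners, the two surgeries merge $\gamma$ with
the first and the last curve crossed by $\alpha_\e$; these are distinct
because $k\ge2$. Either way minimality is contradicted.

\smallskip
Suppose that $k>0$. The arcs $\alpha_\pm$ are not parallel in $F$, so
one of them, $\alpha_\e$, crosses the non-separating curves. It then
meets every component of $F\setminus S$. By (a), no arc of
$S\cap\delta$ has both ends on $\alpha_\e$. So an arc from $\alpha_\e$
to a lateral side cuts off a corner, and by (b) there is at most one
such arc. All other arcs starting on $\alpha_\e$ end on $\alpha_{-\e}$.
The two end intervals of $\alpha_\e\setminus S$ lie in the same
component of $F\setminus S$, and every other interval has two endpoints
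on $S$. Therefore each component of $F_\e\setminus S$ is joined to
$F_{-\e}$ by a path in $\delta\setminus S$.

For $x\in(Y\cut F)\setminus S$, let $\lambda(x)$ be the algebraic
intersection number with $S$ of a path in $Y\cut F$ from a fixed
basepoint to $x$. This is well defined, since loops in $Y\cut F$ have
linking number zero with $D$. We have just shown that
\[
\lambda(F_\e\setminus S)\subset\lambda(F_{-\e}\setminus S).
\]
On the other hand, a path between the two copies $x_-$, $x_+$ of a point
of $F\setminus S$ closes up to a loop which links $D$ once. So, for a
suitable orientation, $\lambda(x_+)=\lambda(x_-)+1$ for all such points.
A non-empty finite set of integers is not contained in its translate by
$\pm1$. This contradiction shows that $k=0$.

Suppose that $n>0$, and let $F'\subset F$ be the punctured torus bounded
by the innermost peripheral curve. By \eqref{arcs}, we may assume that
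$\delta$ was positioned so that the arcs $\eta_\pm=\alpha_\pm\cap F'$
are disjoint and cut $F'$ into a disk. There are at least two
half-disks, so by (a) and (b) there is one along $\eta_+$ and one along
$\eta_-$. They are disjoint in $Y$. Pushing $S$ across both replaces
$\Bd F'$ by the boundary of that disk, which can be removed. This
contradicts minimality.

Hence $S\subset Y\cut F$, and $S\cap\delta$ is a single arc joining the
lateral sides. After an isotopy, $S$ meets $\beta\times I$ in
$\beta\times\{\frac12\}$. The surface $P=S\cap X$ has no closed
components and is bounded by the two sutures of $X$. Let $\Sigma$ be the
union of $P$ and an annulus in the neighborhood of $K$ with boundary
$\Bd P$ and core $K$. Then $S=S_\Sigma$.
\end{proof}

\begin{hist}
Seifert surfaces of least genus for doubles were studied by Whitten
\cite{Whitten}. Kakimizu \cite{Kakimizu} showed that a double can have
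infinitely many incompressible Seifert surfaces. For a Heegaard surface
$\Sigma$, Construction~\ref{SSigma} and the bound
$h(S_\Sigma)\le 2g(\Sigma)$ are due to Baker and Manjarrez-Guti\'errez
\cite{BM2}, who adapted an idea of Lyon \cite{Lyon}.
\end{hist}

\section{Tunnels and the faces of a diagram}\label{faces}

A \textit{shadow} is the image $\Gamma\subset S^2$ of a generic
immersion of one circle, with $c\ge1$ crossings. It is a connected
$4$-valent graph with $c+2$ faces, and each crossing has four corners.

\begin{definitions}
A set $\cA$ of faces is \textit{closed} if no crossing has exactly three
of its corners in faces of $\cA$. The \textit{closure} of a set of faces
is obtained by repeatedly adding, at a crossing with exactly three
corners in the set, the face containing the fourth. A set
\textit{generates} if its closure contains every face.
\end{definitions}

\begin{lem}\label{tunnels}
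If $k$ faces generate the shadow $\Gamma$ of a diagram of $K$, then
$t(K)\le k-2$.
\end{lem}

\begin{proof}
The exterior $H$ of $\Gamma$ in $S^3$ consists of two balls joined by
one $1$-handle for each face. A neighborhood of $\Gamma$ is also a
neighborhood of the union of $K$ with a vertical tunnel at each
crossing. So $X$ is obtained from $H$ by attaching one $2$-handle for
each crossing. Its attaching curve passes once through each corner of
that crossing.

Let $x_1,\dots,x_r$, where $r=c+2-k$, be the faces added in forming the
closure, in order, and let $v_i$ be the crossing at which $x_i$ is
added. The $2$-handle of $v_i$ runs once over the $1$-handle of $x_i$,
and misses that of $x_j$ for $j>i$. These $r$ pairs can therefore be
cancelled, in the order $r,r-1,\dots,1$. So $H$ together with the
$2$-handles of $v_1,\dots,v_r$ is a handlebody. The vertical tunnels at
the other $c-r=k-2$ crossings are thus a tunnel system.
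\end{proof}

\begin{prop}\label{third}
Let $e_0$ be any edge of a shadow $\Gamma$ with $c$ crossings. Then the
two faces adjacent to $e_0$, together with at most $c/3$ further faces,
generate.
\end{prop}

\begin{proof}
We use induction on $c$. If $c=1$, the two faces already generate.
Suppose that $\Gamma$ has a \textit{$2$-edge cut}, that is, a partition
of its crossings into two non-empty sets joined by exactly two edges.
Then $\Gamma$ is a connected sum of smaller shadows $\Gamma_1$ and
$\Gamma_2$ along edges $e_1$ and $e_2$. Its faces are those of
$\Gamma_1$ and $\Gamma_2$, with the two faces adjacent to $e_1$
identified with the two adjacent to $e_2$. We may suppose that $e_0$
comes from an edge of $\Gamma_1$. Apply the inductive hypothesis to that
edge of $\Gamma_1$, and then to the edge $e_2$ of $\Gamma_2$.

Assume now that $c\ge2$ and that there is no $2$-edge cut; in
particular, no edge is a loop. Call a closed set $\cA$
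\textit{admissible} if it contains both faces adjacent to $e_0$, and any
two of its faces are joined by a chain of its faces in which consecutive
ones share an edge. Call an edge \textit{inner}, \textit{border} or
\textit{outer} according as $2$, $1$ or $0$ of its adjacent faces belong
to $\cA$. Since $\cA$ is closed, each crossing is of one of three kinds:
\begin{itemize}
\item \textit{full}: all four edges are inner;
\item \textit{half}: one edge is inner, the opposite edge is outer, and
the other two are border edges;
\item \textit{free}: no edge is inner.
\end{itemize}
Let $\Gamma_{\cA}$ be the union of the boundaries of the faces not in
$\cA$. It consists of the border and outer edges. Half crossings have
valence $3$ in it, and free crossings have valence $4$. Each component
$C$ of $\Gamma_{\cA}$ has the following two properties.

\smallskip
(i) \textit{The border edges of $C$ form a connected graph with all
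valences even.}
Evenness is clear. By admissibility, all faces of $\cA$ lie in a single
face $\Omega$ of the plane graph $C$. A face of $\Gamma$ which is not in
$\cA$ and has an edge in $C$ has its whole boundary in $C$, and so is
itself a face of $C$. Hence the border edges of $C$ are exactly the
edges on the boundary of $\Omega$. That boundary is connected because
$C$ is.

\smallskip
(ii) \textit{$C$ has at least two half crossings, and at least four if
there is more than one inner edge.}
The half crossings are the vertices of odd valence, so their number is
even. It is not zero, since $\Gamma$ is connected and $e_0\not\subset C$.
Suppose it is two. If the inner edges at these two crossings are
distinct, they form a $2$-edge cut. If they coincide, then $\Gamma$ is
the union of $C$ and this one inner edge.

\smallskip
Define
\[
\Phi(\cA)=\#\{\text{free crossings}\}
+2\,\#\{\text{components of }\Gamma_{\cA}\}\ \ge 0 .
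\]
By (ii), $\Phi(\cA)\le c$. The closure of the two faces adjacent to
$e_0$ is admissible. So it suffices to prove the following claim:
\textit{if an admissible set $\cA$ omits some face, then by adding one
face and taking the closure we can obtain an admissible set $\cA'$ with
$\Phi(\cA')\le\Phi(\cA)-3$.}

Travel along the immersed circle, starting from $e_0$. At a full or half
crossing one cannot pass from a non-border edge to a border edge. Since
border edges exist and the circle traverses every edge, we reach a free
crossing. Let $w$ be the first, and let $e$ be the edge along which we
arrive, coming from the crossing $v$. Then $e$ is neither border nor
inner, so it is outer, and $v$ is a half crossing. Add to $\cA$ a face
adjacent to $e$, and let $\cA'$ be the closure. Each added face shares
an edge with an earlier one, so $\cA'$ is admissible. For $\cA'$, the
crossing $v$ is full and the edge $e$ is inner.

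Let $C$ be the component of $\Gamma_{\cA}$ containing $e$. Every added
face after the first shares a crossing with a previously added one, so
all added faces have their boundaries in $C$. Thus $\Gamma_{\cA'}$ is
obtained from $\Gamma_{\cA}$ by replacing $C$ with components
$C_1,\dots,C_r\subset C$, where $r\ge0$. Call a crossing \textit{new} if
it is free for $\cA$ but not for $\cA'$. The crossing $w$ is new. We
show that each $C_i$ contains at least two new crossings other than $w$.

Suppose first that $C_i$ contains an edge which was a border edge for
$\cA$. The graph in (i) then has a vertex in $C_i$, and it has the
vertex $v$ outside $C_i$. It is connected with even valences, so at
least two of its edges join crossings of $C_i$ to crossings outside
$C_i$. These edges are inner for $\cA'$. Their endpoints in $C_i$ are
half crossings for $\cA'$, and so have no other inner edge. Hence these
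endpoints are distinct, they are new, and neither is $w$, at which $e$
is inner.

Suppose instead that $C_i$ contains no such edge. A crossing which is
half for both $\cA$ and $\cA'$ keeps its border edges. So all half
crossings of $C_i$ are new. Since $e_0$ and $e$ are both inner for
$\cA'$, there are at least four of them by (ii).

There are therefore at least $2r+1$ new crossings, and
\[
\Phi(\cA')\le\Phi(\cA)-(2r+1)+2(r-1)=\Phi(\cA)-3 .\qedhere
\]
\end{proof}

\begin{hist}
Lemma~\ref{tunnels} is the geometric form of eliminating generators from
the Dehn presentation. Run backwards, its closure rule is essentially
the percolation rule which Gir\~ao, Nogueira and Salgueiro \cite{GNS}
use to bound tunnel numbers; see also \cite{ACG}. A conjecture
attributed to Fox (see \cite{Murasugi}) asserts that the bridge number
satisfies $b(K)-1\le c(K)/3$. Since $t(K)\le b(K)-1$, the inequality
$t(K)\le c(K)/3$ would follow from that conjecture. We do not prove the
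conjecture itself.
\end{hist}

\section{Morse--Novikov numbers of doubled knots}\label{results}

\begin{formula}
For every knot $K$ and every $m\in\Z$,
\[
\MN(D(K,m,\pm))=2\min\{g_1(K,m),\,\gwr(K,m)\}.
\]
\end{formula}

\begin{proof}
By Lemma~\ref{basic}\eqref{reglue} and Lemma~\ref{genera}\eqref{hX},
$h(F)\le h(X,A_-)=2g_1(K,m)$. By Prop.~\ref{hS} and
Lemma~\ref{genera}\eqref{amalg}, $h(S_\Sigma)\le2\gwr(K,m)$ for some
$\Sigma$. Theorem~\ref{baker} now gives the upper bound.

Conversely, by Theorems~\ref{baker} and~\ref{classify},
$\MN(D)=h(S_\Sigma)$ for some $\Sigma$ with $S_\Sigma$ incompressible.
So $\MN(D)$ equals one of the two sums in Prop.~\ref{hS}. By
Lemma~\ref{basic}\eqref{dual} and \eqref{stack}, the first satisfies
\[
h(X_-,P)+h(X_+,P)=h(X_-,A_-)+h(X_+,P)\ge h(X,A_-)=2g_1(K,m).
\]
By Lemma~\ref{genera}\eqref{amalg}, the second is at least
$2\gwr(K,m)$.
\end{proof}

\begin{tunnelest}
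For every knot $K$ and every $m\in\Z$, the number $\MN(D(K,m,\pm))$
equals $2t(K)$ if $g_1(K,m)=t(K)$ or $\gwr(K,m)=t(K)$, and equals
$2t(K)+2$ otherwise.
\end{tunnelest}

\begin{proof}
By Lemma~\ref{genera}\eqref{tg} and \eqref{twist}, both genera are at
least $t(K)$, and $g_1(K,m)\le t(K)+1$.
\end{proof}

\begin{cor*}
The Morse--Novikov number of a double does not depend on the sign of the
clasp. Moreover, $t(D(K,m,\pm))\ge t(K)$.
\end{cor*}

\begin{proof}
The first assertion is clear from the Doubling Formula. For the second,
apply \eqref{paj} to the double.
\end{proof}

\begin{crossest}
For every knot $K$ and every $m\in\Z$,
\[
t(K)\le c(K)/3\qquad\text{and}\qquad
\MN(D(K,m,\pm))\le2\lfloor c(K)/3\rfloor+2 .
\]
\end{crossest}

\begin{proof}
The unknot has $t=0$. For any other knot, apply Prop.~\ref{third} and
Lemma~\ref{tunnels} to a diagram with $c(K)$ crossings. Then use the
Tunnel Number Estimate.
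\end{proof}

\begin{braidest}
For every knot $K$ and every $m\in\Z$, $\MN(D(K,m,\pm))\le2\brin(K)$.
\end{braidest}

\begin{proof}
Use the Tunnel Number Estimate and $t(K)+1\le b(K)\le\brin(K)$.
\end{proof}

\begin{example}\label{trefoils}
Let $K_n$ be the connected sum of $n\ge1$ right-handed trefoils. Clearly
$c(K_n)\le3n$, $\brin(K_n)\le n+1$ and $\gwr(K_n,6n)\le n$. We show that
\[
\MN(D(K_n,m,\pm))=2n+2\quad\text{if } m\equiv2 \pmod 6,
\]
while $\MN(D(K_n,6n,\pm))=2n$.

The group of $K_n$ is
$\langle x,y_1,\dots,y_n\mid xy_ix=y_ixy_i\rangle$, the generators being
meridians. Let $\FF$ be $\FF_3$ or $\FF_4$, and let $\zeta\in\FF$ be a
root of $\zeta^2-\zeta+1$. Its multiplicative order $d$ is $2$ or $3$,
respectively. Any two dilations of $\FF^n$ with ratio $\zeta$ satisfy
the braid relation. Send $x$ to the dilation centered at the origin, and
$y_i$ to the one centered at the $i$th basis vector, and let $G$ be the
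image. An affine subspace invariant under $G$ contains all these
centers, so it is $\FF^n$. It follows that $G$ cannot be generated by
$n$ elements. For one of them would have a fixed point; taking it as
origin, the translation parts of the others would span an invariant
subspace of dimension less than $n$.

As $G$ is metabelian, the longitude maps trivially. So $G$ is a quotient
of $\pi_1(S^3_q(K_n))$ whenever $d$ divides $q$. Hence
$g_1(K_n,q)\ge n+1$ whenever $q$ is divisible by $2$ or by $3$. By
Lemma~\ref{genera}\eqref{tg} and \eqref{twist}, we get $t(K_n)=n$, and
for $m\equiv2\pmod6$ both $g_1(K_n,m)$ and
$\gwr(K_n,m)\ge g_1(K_n,m+1)$ exceed $n$. The Tunnel Number Estimate now
gives the stated values. So both of its alternatives occur for every
positive tunnel number, and the estimates by crossing number and braid
index are attained. So is the estimate by wrapping genera in \cite{HR}.
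\end{example}

\begin{example}
Let $K$ be a non-trivial torus knot of type $(p,q)$. Then $t(K)=1$ and
$\gwr(K,pq)=1$. By \cite{Moser}, $S^3_m(K)$ has Heegaard genus at most
one only for $m=pq\pm1$. It follows from
Lemma~\ref{genera}\eqref{twist} that $\MN(D(K,m,\pm))$ is $2$ if
$|m-pq|\le1$, and $4$ otherwise; compare \cite{BM1}. For $m=pq$ only
$\gwr$ attains the minimum in the Doubling Formula, and for $m=pq\pm1$
only $g_1$ does. So neither term can be omitted.
\end{example}

\begin{example}
The doubles constructed in \cite{BM2} come from framed knots $(K,m)$
such that $\gwr(K,m)\le2$ and $S^3_m(K)$ has Heegaard genus $3$. It is
shown there that their Morse--Novikov number is $2$ or $4$. Here
$g_1(K,m)\ge3$, so $t(K)\ge2$, and the value is $4$.
\end{example}

\begin{remark}
Choose $k$ with $\gwr(K,k)=\gwr(K)$. The Doubling Formula and
Lemma~\ref{genera}\eqref{twist} give $\MN(D(K,m,\pm))\le2\gwr(K)$ for
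$|m-k|\le1$. Such a bound for $m=k\pm1$ was announced by Hirasawa in
\cite{HR}.
\end{remark}

\end{document}
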